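\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\cF{{\mathcal F}}
\def\cZ{{\mathcal Z}}
\def\ve{\varepsilon}
\def\fdd{\overset{\rm f.d.d.}{\longrightarrow}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }

\begin{document}

\title{A complete list of limit laws for functionals of long memory linear processes with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear process $X$ whose innovations are attracted to an $\alpha$-stable law, $0<\alpha<2$, and whose coefficients vary regularly with index $-\beta$, where $1<\alpha\beta<2$. We study the partial sums of $K(X_n)-\E K(X_n)$. We first prove the $\alpha\beta$-stable limit theorem of Liu, Xiong and Xu for arbitrary slowly varying factors and a larger class of functions $K$. For power-law coefficients and two-sided power-law tails, we then treat the functions $K$ for which all known limits vanish. We find a nondegenerate limit at every parameter value, critical values included. The new limits include stable L\'evy processes of indices $2\alpha\beta-1$ and $\alpha\beta/(1+1/\alpha-\beta)$, Brownian motion, linear fractional stable motion with negative memory, and a double stable integral. Unlike the Hermite hierarchy, this hierarchy stops at order two.
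\end{abstract}

\section{Introduction}

We consider the linear process
\begin{equation}\label{lp}
X_n=\sum_{j=1}^\infty a_j\ve_{n-j},\qquad n\in\mathbb Z,
\end{equation}
with coefficients $a_j\sim j^{-\beta}\ell(j)$ and i.i.d.\ innovations satisfying
\[
\P(\pm\ve_1>x)=(\sigma_\pm+o(1))x^{-\alpha}h(x),\qquad x\to\infty .
\]
Here $0<\alpha<2$, the constants $\sigma_\pm\ge0$ are not both zero, and $\ell,h$ are positive and slowly varying. The innovations have mean zero if $\alpha>1$ and are symmetric if $\alpha=1$. The series \eqref{lp} converges almost surely when $\gamma:=\alpha\beta>1$. We work throughout in the long memory range $1<\gamma<2$, and study
\[
S_{[Nt]}=\sum_{n=1}^{[Nt]}\big[K(X_n)-\E K(X_n)\big],\qquad t\ge0 .
\]

The known results are expressed through
\[
F(x)=\E K(X_1+x),\qquad C_K^\pm=\int_0^\infty\big(F(\pm s^{-\beta})-F(0)\big)\,ds .
\]
The integrals converge if $\beta>1$ or $F'(0)=0$. In the short memory range $\gamma>2$ the central limit theorem holds \cite{Hsing,PT}. For $\beta<1$, Koul and Surgailis \cite{KS} obtained an $\alpha$-stable limit proportional to $F'(0)$. For $\beta>1$, Surgailis \cite{S02} (when $\alpha>1$) and Honda \cite{Honda} (when $\alpha<1$) obtained a $\gamma$-stable L\'evy process whose jumps are governed by $C_K^\pm$. Liu, Xiong and Xu \cite{LXX} allowed slowly varying factors, for $K\in L^1(\R)\cap L^2(\R)$. They also showed that the $\gamma$-stable limit persists for $\beta\le1$ if $F'(0)=0$. Their $\gamma$-stable theorems require
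\begin{equation}\label{ell}
\ell\big(x\,\ell^{1/\beta}(x)\big)\sim\ell(x).
\end{equation}
The critical cases $\beta=1$ and $\gamma=2$ were treated by Xiong, Xu and Yu \cite{XXY}. See \cite{BHP} for L\'evy driven moving averages.

Call $K$ \emph{singular} if
\[
C_K^+=C_K^-=0\qquad\text{and, in case $\beta\le1$,}\qquad F'(0)=0 .
\]
For singular $K$, all the long memory limits above are zero, so they do not even determine the order of $S_N$. Such functions form a subspace of codimension at most three. For example, among the linear combinations of the empirical distribution function at any four points there is always a singular one. For Gaussian processes the Hermite rank supplies a limit for every $K$ \cite{DM,Taqqu}. For heavy-tailed innovations with finite variance, a complete characterization was left open in \cite{S04}. The purpose of this paper is to give one in the infinite variance case. We use the following assumptions.
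\begin{enumerate}
\item[({\bf A1})] $K$ is the sum of a bounded measurable function and a function in $L^2(\R)$.
\item[({\bf A2})] For some $\delta>0$, the characteristic function $\phi_\ve$ of $\ve_1$ satisfies $|\phi_\ve(u)|=O(|u|^{-\delta})$ as $|u|\to\infty$.
\item[({\bf A3})] $h\equiv1$, $\sigma_+\sigma_->0$, $a_j=j^{-\beta}(1+O(1/j))$, and $F'\in L^1(\R)$.
\end{enumerate}
Under ({\bf A1}) and ({\bf A2}), $F$ and its first four derivatives are bounded, and $X_1$ has a density with an integrable derivative (Lemma \ref{smooth} and its proof). Hence $F'\in L^1(\R)$ whenever $K$ is the sum of an integrable function and a function of bounded variation. This covers every $K$ considered in \cite{LXX,XXY}, as well as indicators of half-lines. Assumption ({\bf A3}) is not needed in Theorem \ref{thm1}.

To describe the limits, put
\[
H_r=1-r\Big(\beta-\frac1\alpha\Big),\qquad H=H_1,\qquad \kappa=2\gamma-1,\qquad \lambda=\frac{\gamma}{H}.
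\]
Let $\nu$ be the measure on $\R\setminus\{0\}$ with $\nu\{y:\pm y>x\}=\sigma_\pm x^{-\alpha}$ for $x>0$. Let $Z$ be the two-sided strictly $\alpha$-stable L\'evy process with L\'evy measure $\nu$ (symmetric if $\alpha=1$), and $[Z]$ its quadratic variation. For $1<\theta<2$, let $\cZ^\theta(\pi_+,\pi_-)$ be the zero mean $\theta$-stable L\'evy process whose L\'evy measure has right and left tails $\pi_\pm z^{-\theta}$. It is zero if $\pi_+=\pi_-=0$. With the convention $x_+^c=0$ for $x\le0$, define
\begin{gather*}
f_{r,t}(s)=\frac{(t-s)_+^{1-r\beta}-(-s)_+^{1-r\beta}}{1-r\beta},\qquad
f_t(s,s')=\int_0^t(u-s)_+^{-\beta}(u-s')_+^{-\beta}\,du,\\
Z_t^{\alpha,\beta}=\int f_{1,t}\,dZ,\qquad
R_t=\iint_{s<s'}f_t(s,s')\,dZ_s\,dZ_{s'}+\frac12\int f_{2,t}\,d[Z].
\end{gather*}
The linear fractional stable motion $Z^{\alpha,\beta}$ exists if $H>0$ and $\beta\neq1$; see \cite{ST}. The process $R$ exists if $\kappa<\alpha$; see Section \ref{s33}. Finally, set
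\begin{gather*}
\Delta(y,z)=F(y+z)-F(y)-F(z)+F(0),\qquad
\Phi(x,y)=\int_0^\infty\Delta\big(s^{-\beta}x,(1+s)^{-\beta}y\big)\,ds,\\
v^\pm(s)=\int_0^\infty\big(F'(\pm u^{-\beta})-F'(0)\big)(u+s)_+^{-\beta}\,du .
\end{gather*}

Our main results follow. The symbol $\fdd$ denotes convergence of finite-dimensional distributions as $N\to\infty$.

\begin{theorem}\label{thm1}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}, and let $\beta>1$ or $F'(0)=0$. Choose integers $B_N\to\infty$ with $Na_{B_N}^\alpha h(1/a_{B_N})\to1$. Then
\[
B_N^{-1}S_{[Nt]}\fdd\cZ_t^\gamma(\pi_+,\pi_-),\qquad \pi_\pm=\sigma_+(C_K^+)_\pm^\gamma+\sigma_-(C_K^-)_\pm^\gamma .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Assume {\rm({\bf A1})--({\bf A3})}, let $K$ be singular, and let $\kappa>\alpha$. Define $b_N$ and $Y$ as follows.
\begin{itemize}
\item If $\kappa<2$, then $b_N=N^{1/\kappa}$ and $Y=\cZ^\kappa(\pi_+,\pi_-)$, with $\pi_\pm=\kappa^{-1}\iint\Phi_\pm^\kappa\,d\nu\,d\nu$.
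\item If $\kappa=2$, then $b_N=(N\ln N)^{1/2}$ and $Y$ is Brownian motion with $\E Y_1^2=\frac12\iint\Phi^2\,d\nu\,d\nu$.
\item If $\kappa>2$, then $b_N=N^{1/2}$ and $Y$ is Brownian motion with $\E Y_1^2=\E M_0^2$, where $M_0$ is given by \eqref{M0}.
\end{itemize}
Then:
\begin{enumerate}
\item[(i)] if $F'(0)=0$ or $N^H=o(b_N)$, then $b_N^{-1}S_{[Nt]}\fdd Y_t$;
\item[(ii)] if $F'(0)\ne0$ and $b_N=o(N^H)$, then $N^{-H}S_{[Nt]}\fdd F'(0)Z_t^{\alpha,\beta}$;
\item[(iii)] if $F'(0)\ne0$ and $b_N=N^H$, then $b_N^{-1}S_{[Nt]}\fdd Y_t+F'(0)Z_t^{\alpha,\beta}$, with independent summands.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm3}
Assume {\rm({\bf A1})--({\bf A3})}, let $K$ be singular, and let $\kappa<\alpha$.
\begin{enumerate}
\item[(i)] If $F''(0)\ne0$, then $N^{-H_2}S_{[Nt]}\fdd F''(0)R_t$.
\item[(ii)] If $F''(0)=0$, put $\zeta^\pm=\int v^\pm dZ$. Then
\[
N^{-1/\lambda}S_{[Nt]}\fdd\cZ_t^\lambda(\pi_+,\pi_-),\qquad \pi_\pm=\sigma_+\E(\zeta^+)_\pm^\lambda+\sigma_-\E(\zeta^-)_\pm^\lambda .
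\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm4}
Assume {\rm({\bf A1})--({\bf A3})}, let $K$ be singular, and let $\kappa=\alpha$.
\begin{enumerate}
\item[(i)] If $F''(0)\ne0$, then, with $\mathrm B$ the beta function,
\[
\frac{S_{[Nt]}}{(N\ln^2N)^{1/\alpha}}\fdd F''(0)\,\mathrm B(1-\beta,2\beta-1)\big((1-\beta)(1-1/\gamma)\big)^{1/\alpha}\,\cZ_t^\alpha(\sigma_+^2+\sigma_-^2,\,2\sigma_+\sigma_-).
\]
\item[(ii)] If $F''(0)=0$, then $(N\ln N)^{-1/\alpha}S_{[Nt]}\fdd\cZ_t^\alpha(\pi_+,\pi_-)$, where
\[
\pi_\pm=(1-\beta)\sum_{e\in\{+,-\}}\sigma_e\int_\R\big(\sigma_+v^e(s)_\pm^\alpha+\sigma_-v^e(s)_\mp^\alpha\big)\,ds .
\]
\end{enumerate}
\end{theorem}

The last theorem says that no further level of degeneracy exists.

\begin{theorem}\label{thm5}
Assume {\rm({\bf A1})--({\bf A3})}, and suppose that $F$ is not constant. Then, with $A_N$ as in the table, the finite-dimensional distributions of $A_N^{-1}S_{[Nt]}$ converge, and the limit at $t=1$ is not almost surely constant.
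\begin{center}\rm\small
\begin{tabular}{lll}
\hline
case & $A_N$ & limit\\ \hline
$\beta<1$, $F'(0)\ne0$ & $N^H$ & $F'(0)Z^{\alpha,\beta}$\\
$\beta=1$, $F'(0)\ne0$ & $N^{1/\alpha}\ln N$ & $(1-1/\alpha)F'(0)Z$\\
any other nonsingular $K$ & $N^{1/\gamma}$ & $\gamma$-stable L\'evy process\\ \hline
singular, $\kappa<\alpha$, $F''(0)\ne0$ & $N^{H_2}$ & $F''(0)R$\\
singular, $\kappa<\alpha$, $F''(0)=0$ & $N^{1/\lambda}$ & $\lambda$-stable L\'evy process\\
singular, $\kappa=\alpha$, $F''(0)\ne0$ & $(N\ln^2N)^{1/\alpha}$ & $\alpha$-stable L\'evy process\\
singular, $\kappa=\alpha$, $F''(0)=0$ & $(N\ln N)^{1/\alpha}$ & $\alpha$-stable L\'evy process\\
singular, $\kappa>\alpha$, $F'(0)=0$ & $b_N$ & $Y$\\
singular, $\kappa>\alpha$, $F'(0)\ne0$ & $\max(b_N,N^H)$ & $Y$, $F'(0)Z^{\alpha,\beta}$, or their sum\\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
(i) If $\phi_\ve$ has no zeros, as for infinitely divisible innovations, then neither does the characteristic function of $X_1$. By Wiener's Tauberian theorem, applied to a mollification of $K$, the function $F$ is then constant only if $K$ is almost everywhere constant.

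(ii) The sequence $B_N$ exists and varies regularly with index $1/\gamma$ \cite[Theorem 1.5.12]{BGT}. The limit stated in \cite[Theorems 1.2 and 1.3]{LXX} has an additional term proportional to $t^{1/\gamma}$ when $\pi_+\ne\pi_-$. Such a term is incompatible with stationary increments and should be deleted.

(iii) Assumption ({\bf A2}) enters Theorem \ref{thm1} only through Lemma \ref{smooth}. It can therefore be dropped there if $K$ and its first four derivatives are bounded and continuous.

(iv) We prove convergence of finite-dimensional distributions only. We treat singular $K$ only under ({\bf A3}). Without it, the function $\eta$ in \eqref{eta} need not be bounded, and its growth depends on second order properties of $\ell$.
\end{remark}

Let us compare these statements with earlier work. Theorem \ref{thm1} strengthens Theorems 1.2 and 1.3 of \cite{LXX}: condition \eqref{ell} is removed, and $K$ need not be integrable. The first three rows of the table are the known limit laws of \cite{KS,S02,Honda,LXX,XXY}. To our knowledge, the other six rows are new. Double stable integrals arise as limits of quadratic forms in \cite{Ast}, but here $R$ occurs for bounded functionals. Theorem \ref{thm2} also shows that, for singular $K$, Brownian limits occur inside the long memory range, and that fractional stable motion occurs when $\beta>1$, even for $\alpha\le1$.

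Our method is to expand $S_N$ into Hoeffding components, in the spirit of Ho and Hsing \cite{HH}. An innovation of size $l^\beta$ affects the process for a time of order $l$. Among $N$ innovations there are about $Nl^{-\gamma}$ of this size, and each contributes about $C_K^\pm l$. This is the first order mechanism found by Surgailis \cite{S02}. When $C_K^\pm=0$, two such innovations within distance $l$ still contribute about $l\Phi$, and there are about $Nl^{1-2\gamma}$ such pairs. This explains the index $\kappa$. When $\kappa<\alpha$, interactions in which one or both innovations act linearly are more important, and they produce $\cZ^\lambda$ and $R$. The hierarchy stops because $\Phi$ is a function rather than a number, and it vanishes only when $F$ is constant.

We write $\lesssim$ for inequality up to a constant, and $\asymp$ for two such inequalities. A bound $N^{a+o(1)}$ means a bound $c_\epsilon N^{a+\epsilon}$ for every $\epsilon>0$. We put $\iota=\sqrt{-1}$, $\omega(y)=|y|\wedge1$, and $a_j=0$ for $j\le0$. The symbols $\ve,\ve'$ denote independent copies of $\ve_1$. Error estimates are written for $t=1$, since other values of $t$ only change the constants. Truncations are removed by \cite[Theorem 3.2]{Bil}.

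Section 2 contains moment inequalities and a limit theorem for sums over sparse pairs. Section 3 contains the proofs of the five theorems.

\section{Preliminaries}

Let $\cF_i=\sigma(\ve_k:k\le i)$ and $P_i=\E[\cdot|\cF_i]-\E[\cdot|\cF_{i-1}]$. Let $\E_i$ be integration with respect to $\ve_i$ alone, $D_i=I-\E_i$, and $D_B=\prod_{i\in B}D_i$. A square integrable function $\xi$ of the innovations is the orthogonal sum, over finite $B\subset\mathbb Z$, of its Hoeffding components $D_B\E[\xi|\ve_i,i\in B]$. We denote by $\Pi_k\xi$ and $\Pi_{\ge k}\xi$ the sums over $|B|=k$ and $|B|\ge k$. The sum over $\max B=i$ is $P_i\xi$. We often use the von Bahr--Esseen inequality \cite{vBE}: $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ for martingale differences and $1\le p\le2$.

Let $C_b^k$ be the space of functions with bounded continuous derivatives of orders $0,\dots,k$. The mixed difference of $g\in C_b^k$ with steps $y_1,\dots,y_k$ is $O(\|g\|_{C_b^k}\prod\omega(y_i))$. Hence $|\Delta(y,z)|\lesssim\omega(y)\omega(z)$, and for $|B|=k$ and $p\ge1$,
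\begin{equation}\label{diff}
\Big\|D_B\,g\Big(x+\sum_{i\in B}b_i\ve_i\Big)\Big\|_p\lesssim\|g\|_{C_b^k}\prod_{i\in B}\|\omega(b_i\ve)\|_p .
\end{equation}
Since $\ve$ has all moments of order less than $\alpha$,
\begin{equation}\label{om}
\E\,\omega(a_j\ve)^p\lesssim j^{-\gamma'}\qquad(p\ge\alpha,\ \gamma'<\gamma).
\end{equation}
Under ({\bf A3}) we may take $\gamma'=\gamma$ if $p>\alpha$. For $p>0$ and $sp>1$, separating $k\le N$ from $k>N$ gives
\begin{equation}\label{sums}
\sum_{k\ge0}\Big(\sum_{k<j\le k+N}j^{-s}\Big)^p\lesssim N^{(1+p-sp)_++o(1)} .
\end{equation}
If $s>1$, the same bound holds for $\sum_{0\le k<N}(\sum_{j>k}j^{-s})^p$.

\begin{lemma}\label{smooth}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}. Then $K(X_1)\in L^2$, and there is an integer $m$ with the following property. If $J\subset\mathbb N$ omits at most two of $1,\dots,m$, then $x\mapsto\E K(x+\sum_{j\in J}a_j\ve_j)$ is in $C_b^4$, with norm bounded independently of $J$.
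\end{lemma}

\begin{proof}
Fix a large integer $n$. By ({\bf A2}), a sum of sufficiently many nonzero terms $a_j\ve_j$ has a density $g$ whose derivatives up to order $n$ are bounded and square integrable. Let $(\chi_k)_{k\ge0}$ be a smooth dyadic partition of unity, with $\chi_k$ supported on $|x|\asymp2^k$ for $k\ge1$. Then $\|\chi_kg\|_1\lesssim2^{-k\alpha/2}$ and $\|(\chi_kg)^{(n)}\|_1\lesssim2^k$. The Landau--Kolmogorov inequality $\|f^{(r)}\|_1\lesssim\|f\|_1^{1-r/n}\|f^{(n)}\|_1^{r/n}$ shows that $\sum_k\|(\chi_kg)^{(r)}\|_1<\infty$ for $r\le4$, provided $n$ is large enough. So $g^{(r)}\in L^1\cap L^2$ for $r\le4$, and $x\mapsto\int K(x+y)g(y)\,dy$ is in $C_b^4$.

Choose $m$ so that $\{1,\dots,m\}$ contains three disjoint blocks of indices of this kind. One of them lies in $J$, and averaging over the remaining terms does not increase the norm. Finally, $K(X_1)\in L^2$ because $X_1$ has a bounded density.
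\end{proof}

In the next lemma, $\xi_n=\xi(\ve_{n-1},\ve_{n-2},\dots)$ is a centered stationary sequence in $L^p$. We call it \emph{short} if $\sum_j\|P_0\xi_j\|_2<\infty$. This is Hannan's condition \cite{Hannan}.

\begin{lemma}\label{mart}
Let $1\le p\le2$.
\begin{enumerate}
\item[(i)] If $\zeta\in L^2$ is $\cF_0$-measurable and $k\ge1$, then
$\E|P_0\Pi_{\ge k}\zeta|^p\le2^{k-1}\sum_{|B|=k,\,\max B=0}\E|D_B\zeta|^p$.
\item[(ii)] If $\sum_j\|P_0\xi_j\|_p<\infty$, then $\|\sum_{n=1}^N\xi_n\|_p\lesssim N^{1/p}$. If $\|P_0\xi_j\|_p\lesssim j^{-s}$ with $1/p<s\le1$, then $\|\sum_{n=1}^N\xi_n\|_p\lesssim N^{1/p+1-s+o(1)}$.
\item[(iii)] If $(\xi_n)$ is short, then $\|\sum_{n=1}^N\xi_n-\sum_{i=1}^N\sum_{j\ge1}P_i\xi_{i+j}\|_2=o(\sqrt N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k=1$ we have $P_0\zeta=D_0\zeta$. For $k\ge2$, freeze $\ve_0$. As a function of $(\ve_i)_{i<0}$, the variable $P_0\Pi_{\ge k}\zeta$ equals $\Pi_{\ge k-1}(D_0\zeta)$. Expand it in the martingale differences $P_i$, $i<0$. Then apply the von Bahr--Esseen inequality, the induction hypothesis and Jensen's inequality.

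(ii) Write $\xi_n=\sum_jP_{n-j}\xi_n$. For each $j$, $\|\sum_{n=1}^NP_{n-j}\xi_n\|_p\le(2N)^{1/p}\|P_0\xi_j\|_p$, which gives the first claim. For the second, use $\E|\sum_n\xi_n|^p\le2\sum_i(\sum_n\|P_i\xi_n\|_p)^p$ and \eqref{sums}.

(iii) For each $j$, the $L^2$ norm of $\sum_{n=1}^NP_{n-j}\xi_n-\sum_{i=1}^NP_i\xi_{i+j}$ is at most $2\min(j,N)^{1/2}\|P_0\xi_j\|_2$. Use dominated convergence.
\end{proof}

For kernels $G_{ik}:\R^2\to\R$, $i\ne k$, write
\[
U(G)=\sum_{i\ne k}D_iD_kG_{ik}(\ve_i,\ve_k).
\]
We identify a sequence $(b_i)$ with the step function equal to $b_i$ on $((i-1)/N,i/N]$, and likewise for double sequences.

\begin{lemma}\label{double}
(i) For $1\le p\le q\le2$,
\[
\E|U(G)|^p\lesssim\sum_i\E\Big(\sum_k\E_k|G_{ik}(\ve_i,\ve_k)|^q\Big)^{p/q}.
\]
In (ii) and (iii), let $h\equiv1$ and $1\le p<\alpha<q\le2$.

(ii) Suppose $|G_{ik}(x,y)|\le w_{ik}(x)|y|$, and put $M=\sum_{i,k}\E w_{ik}(\ve)^\alpha$. Then
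\[
\E|U(G)|^p\lesssim\sum_i\E\Big(\sum_kw_{ik}(\ve)^\alpha\Big)^{p/\alpha}.
\]
Moreover, for $z>0$,
\[
\E|U(G1_{\{|G|\le z\}})|^2\lesssim Mz^{2-\alpha},\quad \E|U(G1_{\{|G|>z\}})|\lesssim Mz^{1-\alpha},\quad \P(|U(G)|>z)\lesssim Mz^{-\alpha}.
\]

(iii) If $|G_{ik}(x,y)|\le N^{-2/\alpha}|f_{ik}xy|$ with $f$ symmetric, then
\[
\|U(G)\|_p\lesssim[\![f]\!]:=\|f\|_{L^p(\R^2)}+\|f\|_{L^q(\R^2)}+\|f\|_{L^p(\R;L^q(\R))}.
\]
\end{lemma}

\begin{proof}
It suffices to treat finite sums. We use decoupling by a random partition; see \cite{dlPG}. Put each index into a set $I$ independently with probability $1/2$. Then $U(G)$ is four times the average over $I$ of the sum restricted to $i\in I$, $k\notin I$. Given $I$ and $(\ve_k)_{k\notin I}$, the terms indexed by $i$ are independent and centered. The inequalities of von Bahr--Esseen and Jensen give
\begin{equation}\label{dec}
\E|U(G)|^p\lesssim\sum_i\E\Big|\sum_{k\ne i}D_kG_{ik}(\ve_i,\ve_k)\Big|^p .
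\end{equation}
A second application, with exponent $q$ and conditionally on $\ve_i$, proves (i).

In (ii) we have $\sum_{i,k}\P(|G_{ik}|>z)\lesssim Mz^{-\alpha}$ for all $z$. Integrate this and apply (i), with $p=q=2$ and with $p=q=1$, to get the two truncated bounds. They imply the tail bound. The same truncation, conditionally on $\ve_i$, shows that the inner sum in \eqref{dec} has tail $\lesssim z^{-\alpha}\sum_kw_{ik}(\ve_i)^\alpha$. This gives the moment bound.

For (iii), split each variable according to whether its modulus exceeds $N^{1/\alpha}$. After division by $N^{1/\alpha}$, the small part has $q$-th moment $O(1/N)$ and the large part has $p$-th moment $O(1/N)$. Apply (i) with exponents $(q,q)$, $(p,p)$ or $(p,q)$. In the mixed case, take the large variable as the outer one.
\end{proof}

We next recall some standard facts for $h\equiv1$. The processes formed by the partial sums of $\ve_i/N^{1/\alpha}$ and of $\ve_i^2/N^{2/\alpha}$ converge jointly to $(Z,[Z])$. Since $|1-\phi_\ve(u)|\lesssim|u|^\alpha$,
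\begin{equation}\label{lin}
\P\Big(\Big|\sum_ib_i\ve_i\Big|>z\Big)\lesssim z^{-\alpha}\sum_i|b_i|^\alpha .
\end{equation}
Suppose that sequences $b^N$, viewed as step functions, converge to $f$ in $L^\alpha(\R)$. By \eqref{lin}, $N^{-1/\alpha}\sum_ib_i^N\ve_i$ is a linear combination of increments of the partial sum process, up to an error that is arbitrarily small in probability. Hence it converges to $\int f\,dZ$. The same holds, jointly, with $\ve_i^2$, $\alpha/2$ and $[Z]$ in place of $\ve_i$, $\alpha$ and $Z$.

For $\delta_0\in(0,1)$ define the \emph{large innovations} by
\[
I_N=\{i:|i|\le N/\delta_0,\ |\ve_i|>\delta_0N^{1/\alpha}\},\qquad \Xi_N=\{(i/N,\ve_i/N^{1/\alpha}):i\in I_N\}.
\]
The point process $\Xi_N$ converges in law to a finite Poisson process, with intensity $ds\,\nu(dx)$ on $\{|s|\le1/\delta_0,\ |x|>\delta_0\}$. Any fixed increment of the normalized partial sum process is a function of $\Xi_N$, up to an error of variance $O(\delta_0^{2-\alpha})$.

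Let $\ve^\circ$ be the sequence obtained by replacing each $\ve_i$, $i\in I_N$, by a fresh variable with the law of $\ve$ given $|\ve|\le\delta_0N^{1/\alpha}$. It is independent of $\Xi_N$. Inserting into $\ve^\circ$ an independent copy of the large innovations gives a sequence $\ve^*$. This sequence has the law of $(\ve_i)$ and is also independent of $\Xi_N$.

The last lemma says that rarely overlapping pairs behave as if they were independent. Put $\Psi(z)=e^{\iota z}-1-\iota z$.

\begin{lemma}\label{sparse}
For each $N$, let $G_d$, $1\le d\le N$, be bounded kernels, and put
\[
g_N(x)=\sum_d\E\big(|G_d(x,\ve)|+|G_d(\ve,x)|\big).
\]
Suppose that $N\E g_N(\ve)^2\to0$ and $N\sum_d\E\Psi(uG_d(\ve,\ve'))\to\psi(u)$ for all $u\in\R$, where $e^{\psi}$ is the characteristic function at time $1$ of a L\'evy process $Y$. Then
\[
\sum_{k=1}^{[Nt]}\sum_dD_kD_{k-d}G_d(\ve_k,\ve_{k-d})\fdd Y_t .
\]
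\end{lemma}

\begin{proof}
Let $V_k=\sum_dG_d(\ve_k,\ve_{k-d})$. The sum differs from $\sum_kD_kV_k$ by a sum of independent centered terms, of total variance at most $Nt\,\E g_N(\ve)^2\to0$. Let $u(\cdot)$ be a step function with bounded support in $(0,\infty)$, and $u_k=u(k/N)$. By the principle of conditioning \cite{Jak}, $\E\exp(\iota\sum u_kD_kV_k)$ converges to a constant $z\ne0$ if $\prod_k\E[e^{\iota u_kD_kV_k}|\cF_{k-1}]\to z$ in probability.

Put $q_d(y)=\E|G_d(\ve,y)|$ and $\rho_k=\sum_dq_d(\ve_{k-d})$, so that $\E_k|V_k|\le\rho_k$. By independence,
\[
\E\rho_k^2\le\Big(\sum_d\E q_d(\ve)\Big)^2+\sum_d\E q_d(\ve)^2\le2\E g_N(\ve)^2 .
\]
Thus $\sum\rho_k^2\to0$ in probability, the sum being over $k$ with $u_k\ne0$. When $\rho_k$ is small,
\[
\E_ke^{\iota u_kD_kV_k}=\exp\big(\E_k\Psi(u_kV_k)+O(\rho_k^2)\big).
\]

The identity $\Psi(a+b)-\Psi(a)-\Psi(b)=(e^{\iota a}-1)(e^{\iota b}-1)$ gives $|\Psi(\sum z_d)-\sum\Psi(z_d)|\le\sum_{d<d'}|z_dz_{d'}|$. Conditioning on $\ve_k$, we see that
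\[
\sum_k\E_k\Psi(u_kV_k)=\sum_{k,d}\E_k\Psi\big(u_kG_d(\ve_k,\ve_{k-d})\big)
\]
up to an error that is $O(N\E g_N(\ve)^2)$ in $L^1$. Group the right side by $i=k-d$. It becomes a sum of $O(N)$ independent terms, the $i$-th being $O(g_N(\ve_i))$. Its variance tends to zero, and its mean tends to $\int\psi(u(s))\,ds$.
\end{proof}

\section{Proofs of main results}

We begin by reducing $S_N$ to its terms of orders one and two. Define
\[
T_N=\sum_{n=1}^N\sum_iD_iF(a_{n-i}\ve_i),\qquad
W_N=\sum_{n=1}^N\sum_{i<k}D_iD_k\Delta(a_{n-i}\ve_i,a_{n-k}\ve_k).
\]
The approximation by $T_N$ goes back to \cite{S02}. For integrable $K$, the bound in part (i) below is \cite[Proposition 3.1]{LXX}.

\begin{proposition}\label{red}
Assume {\rm({\bf A1})} and {\rm({\bf A2})}.
\begin{enumerate}
\item[(i)] $\|S_N-T_N\|_2\lesssim N^{\max(1/2,\,2-\gamma)+o(1)}$. If $\gamma>3/2$, then $S_N-T_N$ is the partial sum of a short sequence.
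\item[(ii)] Assume also {\rm({\bf A3})}, and let $\max(\alpha,1)<p\le2$. Then $\|S_N-T_N-W_N\|_p\lesssim N^{1/p}$ if $p<3\gamma-2$. Otherwise $\|S_N-T_N-W_N\|_p\lesssim N^{1-3(\gamma-1)/p+o(1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\gamma'\in(1,\gamma)$. For $j>m$, Lemma \ref{smooth} shows that $\E[K(X_j)|\cF_0]$ is a function of $\sum_{i\le0}a_{j-i}\ve_i$ with bounded $C_b^4$ norm. By Lemma \ref{mart}(i), \eqref{diff} and \eqref{om}, for $k\in\{2,3\}$ and $\max(\alpha,1)<p\le2$,
\begin{equation}\label{high}
\E|P_0\Pi_{\ge k}K(X_j)|^p\lesssim j^{-\gamma'}\Big(\sum_{l>j}l^{-\gamma'}\Big)^{k-1}\lesssim j^{-1-k(\gamma'-1)} .
\end{equation}
This also holds for $j\le m$, since $K(X_1)\in L^2$. Under ({\bf A3}) we may take $\gamma'=\gamma$.

For $B\subset\mathbb N$ with one or two elements, let $F_B(x)=\E K(x+\sum_{j\notin B}a_j\ve_j)$. The Hoeffding component of $K(X_n)$ on the set $n-B$ is $D_{n-B}F_B(\sum_{j\in B}a_j\ve_{n-j})$. We have $F(x)=\E F_B(x+\sum_{j\in B}a_j\ve_j)$, so Lemma \ref{smooth} gives
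\begin{equation}\label{FB}
\|F-F_B\|_{C_b^2}\lesssim\sum_{j\in B}\E\,\omega(a_j\ve)\lesssim(\min B)^{-\gamma'/2}.
\end{equation}
By \eqref{diff}, replacing $F_B$ by $F$ changes $P_0\Pi_1K(X_j)$ and $P_0\Pi_2K(X_j)$ by $O(j^{-\gamma'})$ in $L^2$. Hence $\Pi_1S_N-T_N$ and $\Pi_2S_N-W_N$ are partial sums of short sequences. Now apply Lemma \ref{mart}(ii) to \eqref{high}, with $k=p=2$ for (i) and with $k=3$ for (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Let $F_0=F-F(0)$. Put $r=1$ if $\beta>1$ and $r=2$ otherwise. Then $|F_0(y)|\lesssim\omega(y)^r$ and $r\beta>1$. Define
\begin{equation}\label{eta}
\eta(x)=\sum_{j\ge1}F_0(a_jx),\qquad
\Gamma_N(g)=\sum_{i\le0}\sum_{n=1}^Ng(a_{n-i}\ve_i)-\sum_{i=1}^N\sum_{n>N}g(a_{n-i}\ve_i).
\end{equation}

\step{1} We reduce to an i.i.d.\ sum. Let $p=\max(1,\alpha/r)$, so that $p<\gamma$. By \eqref{om}, $\|F_0(a_j\ve)\|_p\lesssim j^{-\gamma'/p}$, which is summable for $\gamma'$ close to $\gamma$. We may therefore rearrange $T_N$ as
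\begin{equation}\label{TN}
T_N=\sum_{i=1}^N\big(\eta(\ve_i)-\E\eta(\ve)\big)+\Gamma_N(F_0).
\end{equation}
The last term has mean zero and is a sum of independent variables indexed by $i$. The von Bahr--Esseen inequality and \eqref{sums} give $\|\Gamma_N(F_0)\|_p\lesssim N^{1-(\gamma-1)/p+o(1)}$. The three exponents $1-(\gamma-1)/p$, $1/2$ and $2-\gamma$ are all less than $1/\gamma$. By Proposition \ref{red}(i), only the first sum in \eqref{TN} matters.

\step{2} We find the tails of $\eta(\ve)$. Choose integers $\rho(x)$ with $xa_{\rho(x)}\to1$ as $x\to\infty$. Then $\rho$ varies regularly with index $1/\beta$, and
\[
\frac{\eta(\pm x)}{\rho(x)}=\int_0^\infty F_0\big(\pm xa_{\lceil s\rho(x)\rceil}\big)\,ds\longrightarrow C_K^\pm .
\]
Indeed, the integrand tends to $F_0(\pm s^{-\beta})$. By Potter's bounds it is $O(1\wedge s^{-r\beta'})$ for some $\beta'\in(1/r,\beta)$.

Put $u_N=1/a_{B_N}$. Then $N\P(\pm\ve>xu_N)\to\sigma_\pm x^{-\alpha}$ and $\rho(u_N)\sim B_N$. Since $\eta$ is locally bounded, it follows that
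\[
N\P\big(\pm\eta(\ve)>zB_N\big)\to\pi_\pm z^{-\gamma},\qquad z>0 .
\]
The classical stable limit theorem, with centering at the mean, finishes the proof. If $\pi_+=\pi_-=0$, then the variance of the part below $B_N$ and the absolute mean of the part above $B_N$ both vanish after normalization, so the limit is zero.\qed

\subsection{Proof of Theorem \ref{thm2}}

From now on ({\bf A1})--({\bf A3}) are in force. We first describe $T_N$ for singular $K$. We write $\Gamma_N(y^r)$ for $\Gamma_N(g)$ with $g(y)=y^r$. The term $F'(0)\Gamma_N(y)$ is understood to be absent if $F'(0)=0$.

\begin{lemma}\label{first}
Let $K$ be singular.
\begin{enumerate}
\item[(i)] The function $\eta$ is bounded.
\item[(ii)] $\Gamma_N(F_0)=F'(0)\Gamma_N(y)+O_P(N^{(H_2\vee0)+o(1)})$. If $F'(0)=0$, then also
\[
\Gamma_N(F_0)=\tfrac12F''(0)\Gamma_N(y^2)+O_P(N^{(H_3\vee0)+o(1)}).
\]
\item[(iii)] If $\beta>1$ and $H>0$, then $N^{-H}\Gamma_{[Nt]}(y)\fdd Z_t^{\alpha,\beta}$. If $H\le0$, then $\Gamma_N(y)=O_P(N^{o(1)})$. If $H_2>0$, then $N^{-H_2}\Gamma_{[Nt]}(y^2)\fdd\int f_{2,t}\,d[Z]$. These limits hold jointly with the convergence of the partial sums to $(Z,[Z])$.
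\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $g(s)=F_0(s^{-\beta}x)$ on $(0,\infty)$ has total variation at most $\|F'\|_1$. Its integral is $C_K^{\pm}|x|^{1/\beta}=0$. For large $j$ we have $a_j=s_j^{-\beta}$ with $s_j=j+O(1)$. So $|g(s_j)-\int_{j-1}^jg|$ is at most the variation of $g$ on an interval of bounded length around $j$. Sum over $j$; the finitely many initial terms are bounded.

(ii) Suppose $|g(y)|\lesssim|y|^r$ with $r\in\{2,3\}$. Take $p<\alpha/r$ close to $\alpha/r$, so that $p<1$. Subadditivity of $|\cdot|^p$ and \eqref{sums} give $\E|\Gamma_N(g)|^p\lesssim N^{(1+p-r\beta p)_++o(1)}$. Letting $p\uparrow\alpha/r$ yields $\Gamma_N(g)=O_P(N^{(H_r\vee0)+o(1)})$. Apply this to the Taylor remainders of $F_0$.

(iii) Let $r\in\{1,2\}$ and $r\beta>1$. The coefficient of $\ve_i^r$, $i\le[Nt]$, in $\Gamma_{[Nt]}(y^r)$ is $\tau_{-i}1_{\{i\le0\}}-\tau_{[Nt]-i}$, where $\tau_k=\sum_{j>k}a_j^r\sim k^{1-r\beta}/(r\beta-1)$. Multiplied by $N^{r\beta-1}$, these coefficients converge almost everywhere to $f_{r,t}$ and are uniformly $O(|s|^{-r\beta})$ at $-\infty$. The condition $H_r>0$ means $(r\beta-1)\alpha/r<1$, so they are locally bounded in $L^p$ for some $p>\alpha/r$. Hence they converge in $L^{\alpha/r}$, and the facts following \eqref{lin} apply. The case $H\le0$ follows from \eqref{lin} and \eqref{sums}.
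\end{proof}

The interaction of two innovations at distance $d\ne0$ is described by
\[
\Phi_d(x,y)=\sum_{j\ge1}\Delta(a_jx,a_{j+d}y).
\]
Note that $\Phi_{-d}(x,y)=\Phi_d(y,x)$. Since $2\beta>1$, dominated convergence gives
\begin{equation}\label{scal}
d^{-1}\Phi_d(d^\beta x,d^\beta y)\to\Phi(x,y)\qquad(d\to\infty),
\end{equation}
locally uniformly, and $\Phi$ is continuous.

\medskip\noindent{\bf Proof of Theorem \ref{thm2}.} Write $b=b_N$. Since $\kappa>\alpha$, we have $H_2=1-(\kappa-1)/\alpha<1/\kappa$. Steps 1--3 deal with $\kappa\le2$.

\step{1} We reduce to a stationary double sum. Use Proposition \ref{red}(ii) with an exponent slightly larger than $\kappa$ if $\kappa<2$, and with exponent $2$ if $\kappa=2$. Together with \eqref{TN} and Lemma \ref{first}, it gives
\[
S_N=W_N+F'(0)\Gamma_N(y)+o_P(b).
\]
Fix $p\in(\max(\alpha,\gamma),\kappa)$. For $q\in\{p,2\}$ we have $1/2<\gamma/q<1$ and
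\[
\|\Delta(a_j\ve,a_{j+d}\ve')\|_q\lesssim\big(j(j+d)\big)^{-\gamma/q}.
\]
By Minkowski's inequality, for $d\ge1$ and $k\ge0$,
\begin{equation}\label{Phimom}
\E\Big|\sum_{j>k}\Delta(a_j\ve,a_{j+d}\ve')\Big|^q\lesssim(k+d)^{q-\kappa-1}.
\end{equation}
The same argument with $\nu$ in place of the law of $\ve$ shows that $\Phi\in L^p\cap L^2(\nu\otimes\nu)$. So the constants in the theorem are finite. Let
\[
W_N^\circ=\sum_{k=1}^N\sum_{d\ge1}D_kD_{k-d}\Phi_d(\ve_k,\ve_{k-d}).
\]
The difference $W_N-W_N^\circ$ consists of two kinds of terms: pairs of innovations with nonpositive indices, and contributions from times $n>N$. By Lemma \ref{double}(i) and \eqref{Phimom},
\[
\E|W_N-W_N^\circ|^p\lesssim\sum_{k=0}^N\sum_{d\ge1}(k+d)^{p-\kappa-1}+N^p\sum_{k>N}\sum_{d\ge1}k^{-\gamma}(k+d)^{-\gamma}\lesssim N^{p+1-\kappa}.
\]
This is $o(b^p)$, because $p<\kappa$.

\step{2} We truncate. Let $Q_\delta=\{(x,y):\delta<|x|,|y|\le1/\delta\}$. With $s=j/d$,
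\[
\E\big[\omega(a_j\ve)^q;\ |\ve|\notin(\delta d^\beta,d^\beta/\delta]\big]\lesssim d^{-\gamma}\min\big(s^{-\gamma},\ \delta^{q-\alpha}s^{-q\beta}+\delta^\alpha\big).
\]
Insert this in the proof of \eqref{Phimom}, and bound the sum over $j$ by an integral. Dominated convergence gives, uniformly in $d\ge1$,
\begin{equation}\label{ui}
\E\big[|\Phi_d(\ve,\ve')|^q;\ (\ve,\ve')\notin d^\beta Q_\delta\big]\le e(\delta)\,d^{q-\kappa-1},\qquad\lim_{\delta\to0}e(\delta)=0 .
\end{equation}
Let $\mathcal D=(\delta b,b/\delta]$ if $\kappa<2$, and $\mathcal D=(N^\delta,N^{1/2}]$ if $\kappa=2$. Put
\[
G_d(x,y)=b^{-1}\Phi_d(x,y)\,1_{\{d\in\mathcal D,\ (x,y)\in d^\beta Q_\delta\}} .
\]
We estimate the discarded part of $W_N^\circ/b$ by Lemma \ref{double}(i), \eqref{Phimom} and \eqref{ui}. We use the second moment for $d\le N^{1/\kappa}$ and the $p$-th moment for $d>N^{1/\kappa}$. If $\kappa<2$, these moments are $O(\delta^{2-\kappa}+e(\delta))$ and $O(\delta^{\kappa-p}+e(\delta))$. If $\kappa=2$, they are $O(\delta+e(\delta))+o(1)$ and $O((\ln N)^{-p/2})$. So the discarded part vanishes in probability as $N\to\infty$ and then $\delta\to0$.

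\step{3} We apply Lemma \ref{sparse} with $\delta$ fixed. We have $|G_d|\lesssim d/b$. With $l=|x|^{1/\beta}$, only $d\asymp l$ contribute to $g_N(x)$, and each contributes $O(b^{-1}d^{1-\gamma})$. Hence $g_N(x)\lesssim b^{-1}l^{2-\gamma}$.

If $\kappa<2$, then $g_N(x)=0$ unless $l\asymp b$. So $N\E g_N(\ve)^2\lesssim Nb^{2-3\gamma}=b^{1-\gamma}\to0$. If $\kappa=2$, then $\gamma=3/2$ and $N\E g_N(\ve)^2\lesssim\E|\ve|^{1/\beta}/\ln N\to0$.

The measures $d^{2\gamma}\P(d^{-\beta}(\ve,\ve')\in\cdot)$ converge weakly on $Q_\delta$ to $\nu\otimes\nu$. If $\kappa<2$, then $Nb^{1-2\gamma}=1$, and \eqref{scal} gives
\[
N\sum_d\E\Psi\big(uG_d(\ve,\ve')\big)\to\int_\delta^{1/\delta}\iint_{Q_\delta}\Psi(us\Phi)\,d\nu\,d\nu\,\frac{ds}{s^{\kappa+1}} .
\]
As $\delta\to0$, this tends to the exponent of $\cZ^\kappa(\pi_+,\pi_-)$. If $\kappa=2$, then $|G_d|\lesssim(\ln N)^{-1/2}$, so
\[
N\sum_d\E\Psi\big(uG_d(\ve,\ve')\big)\to-\frac{u^2}2\Big(\frac12-\delta\Big)\iint_{Q_\delta}\Phi^2\,d\nu\,d\nu .
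\]
In both cases we conclude that $b^{-1}W_{[Nt]}\fdd Y_t$.

\step{4} Let $\kappa>2$, that is, $\gamma>3/2$. By Proposition \ref{red}(i), the sequence
\[
\xi_n=K(X_n)-\E K(X_n)-\sum_iD_iF(a_{n-i}\ve_i)
\]
is short. Put
\begin{equation}\label{M0}
M_i=\eta(\ve_i)-\E\eta(\ve)+\sum_{j\ge1}P_i\xi_{i+j}.
\end{equation}
By Lemma \ref{mart}(iii), \eqref{TN} and Lemma \ref{first},
\[
S_N=\sum_{i=1}^NM_i+F'(0)\Gamma_N(y)+o_P(b).
\]
The $M_i$ are stationary ergodic square integrable martingale differences. Hence $b^{-1}\sum_{i=1}^{[Nt]}M_i\fdd Y_t$ \cite[Theorem 18.3]{Bil}.

\step{5} In all three cases we have shown that
\[
S_{[Nt]}=bY_t^N+F'(0)\Gamma_{[Nt]}(y)+o_P(b),\qquad Y^N\fdd Y .
\]
With Lemma \ref{first}(iii), this proves (i) and (ii).

For (iii), recall from Section 2 that $N^{-H}\Gamma_{[Nt]}(y)$ can be approximated in probability by functions of $\Xi_N$, with $\delta_0$ small. It is therefore enough to approximate $Y^N$ by statistics that change by $o_P(1)$ when $(\ve_i)$ is replaced by $\ve^\circ$, since $\ve^\circ$ is independent of $\Xi_N$.

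For $\kappa\le2$, use the truncated sums of Step 2. Their kernels vanish unless both arguments have modulus in an interval whose lower end tends to infinity and whose upper end is $O(N^{\beta/\kappa})=o(N^{1/\alpha})$. With probability tending to one, neither $|\ve_i|$ nor $|\ve_i^\circ|$ lies in this interval for any $i\in I_N$. The sums are then unchanged.

For $\kappa>2$, approximate $M_0$ in $L^2$ by $D_0g(\ve_{-n},\dots,\ve_0)$ with $g$ bounded. The corresponding partial sums change by $O(|I_N|)=O_P(1)$.\qed

\subsection{Proof of Theorem \ref{thm3}}\label{s33}

If $\kappa\le\alpha$, then $\alpha>1$ and $1/2<\beta<1$. In particular, a singular $K$ has $F'(0)=0$. Define
\[
v_d(x)=\sum_{j\ge1}F'(a_jx)a_{j+d},\qquad l=|x|^{1/\beta},\qquad
w_d(x)=\begin{cases}|x|(l+|d|)^{1-2\beta}&\text{if }F''(0)\ne0,\\ l(l+|d|)^{-\beta}&\text{if }F''(0)=0.\end{cases}
\]
The following estimates will also be used in Section \ref{s34}.

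\begin{lemma}\label{ker}
Let $\beta<1$ and $F'(0)=0$, and fix $\rho\in(0,1/\beta-1)$. For $d\ne0$ and $0<|y|\le|x|$,
\begin{gather}
|v_d(x)|\lesssim w_d(x),\qquad|\Phi_d(x,y)|\lesssim w_d(x)|y|,\label{k1}\\
|\Phi_d(x,y)-v_d(x)y|\lesssim|y/x|^\rho\,|xy|\,(l+|d|)^{1-2\beta}.\label{k2}
\end{gather}
Moreover, $v_d(x)=(F''(0)\mathrm B(1-\beta,2\beta-1)+o(1))\,x|d|^{1-2\beta}$ as $|d|\to\infty$ and $l/|d|\to0$. If $F''(0)=0$, the functions $s\mapsto l^{\beta-1}v_{\lceil sl\rceil}(\pm l^\beta)$ converge to $v^\pm$ in $L^\alpha(\R)$ as $l\to\infty$.
\end{lemma}

\begin{proof}
We have $\omega(a_jx)\lesssim|x|(l+j)^{-\beta}$. For $0<a<1<a+c$, splitting the sum at $j+d=(l+|d|)/2$ gives
\begin{equation}\label{conv}
\sum_{j\ge1}(l+j)^{-c}(j+d)_+^{-a}\lesssim\begin{cases}(l+|d|)^{1-a-c}&\text{if }c<1,\\ l^{1-c}(l+|d|)^{-a}&\text{if }c>1.\end{cases}
\end{equation}
In general, $|F'(y)|\lesssim\omega(y)$ and $|\Delta(y,z)|\lesssim\omega(y)|z|$. This proves \eqref{k1} when $F''(0)\ne0$. Next,
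\begin{equation}\label{linz}
|\Delta(y,z)-F'(y)z|\lesssim\omega(y)\omega(z)|z| .
\end{equation}
Using $\omega(z)\le|z|^\rho$ and \eqref{conv} with $a=\beta(1+\rho)$ and $c=\beta$, we get \eqref{k2}.

If $F''(0)=0$, then $|F'(y)|\lesssim\omega(y)^2$, and \eqref{conv} with $c=2\beta$ bounds $v_d$. By \eqref{linz}, it remains to bound $\sum_j\omega(a_jx)\omega(a_{j+d}x)|a_{j+d}|$ by $w_d(x)$. For $d>0$ this is the same estimate. For $d<0$, only $j>|d|$ contribute. Then $\omega(a_jx)\lesssim|x|(l+|d|)^{-\beta}$, while $\sum_j\omega(a_jx)|a_j|\lesssim l^{1-\beta}$.

The asymptotic formula for $v_d$ follows from $|F'(y)-F''(0)y|\lesssim|y|^{1+\rho}$ and the relation $\sum_ja_ja_{j+d}\sim\mathrm B(1-\beta,2\beta-1)|d|^{1-2\beta}$. Finally, the rescaled functions are Riemann sums converging to $v^\pm(s)$. They are $O((1+|s|)^{-\beta})$, which lies in $L^\alpha$ because $\gamma>1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm3}.} Direct computation shows that $\kappa<\alpha$ implies
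\begin{equation}\label{expo}
\tfrac12<\beta<H<1,\qquad\tfrac12<\tfrac1\alpha<\tfrac1\kappa<\tfrac1\lambda<H_2,\qquad H_3<\tfrac1\lambda .
\end{equation}
The last inequality is equivalent to $\alpha<3\gamma-1$.

\step{1} We decompose $W_N$. Put $\varphi(y)=F'(y)-F''(0)y$, so that $|\varphi(y)|\lesssim|y|\wedge y^2$. Write
\[
\Delta(y,z)=F''(0)yz+\varphi(y)z+y\varphi(z)+\Theta(y,z).
\]
Then
\[
\Theta(y,z)=\int_0^y\!\!\int_0^z\big[F''(s+u)-F''(s)-F''(u)+F''(0)\big]\,du\,ds,
\]
so $|\Theta(y,z)|\lesssim|yz|^r$ for every $r\in[1,2]$. Fix $p\in(\lambda,\kappa)$. Choose $r\in(1,\alpha/p)$ so close to $\alpha/p$ that $2r\beta-1/p>1$; this is possible because $\kappa/p>1$. The sequence $\xi_n=\sum_{i<k}D_iD_k\Theta(a_{n-i}\ve_i,a_{n-k}\ve_k)$ satisfies
\[
\|P_0\xi_j\|_p\lesssim j^{-r\beta}\Big(\sum_{k>j}k^{-r\beta p}\Big)^{1/p}\lesssim j^{1/p-2r\beta}.
\]
By Lemma \ref{mart}(ii), its partial sums are $O_P(N^{1/p})=o_P(N^{1/\lambda})$. Now use Proposition \ref{red}(ii) with an exponent slightly larger than $\alpha$, together with Lemma \ref{first} and \eqref{expo}. We obtain
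\begin{equation}\label{SQV}
S_N=F''(0)\big(Q_N+\tfrac12\Gamma_N(y^2)\big)+V_N+o_P(N^{1/\lambda}),
\end{equation}
where
\[
Q_N=\sum_{n=1}^N\sum_{i<k}a_{n-i}a_{n-k}\ve_i\ve_k,\qquad V_N=\sum_{n=1}^N\sum_{i\ne k}D_i\varphi(a_{n-i}\ve_i)\,a_{n-k}\ve_k .
\]

\step{2} We estimate $V_N$. Since $1/\alpha=H-(1-\beta)$, the Hardy--Littlewood--P\'olya inequality \cite[Theorem 381]{HLP} gives
\begin{equation}\label{hls}
\Big(\sum_k\Big(\sum_n|c_na_{n-k}|\Big)^\alpha\Big)^{1/\alpha}\lesssim\|c\|_{\ell^{1/H}} .
\end{equation}
By Lemma \ref{double}(ii), for functions $c_{i,n}$ and $1\le p<\alpha$,
\begin{equation}\label{Vb}
\E\Big|\sum_n\sum_{i\ne k}D_ic_{i,n}(\ve_i)\,a_{n-k}\ve_k\Big|^p\lesssim\sum_i\E\|c_{i,\cdot}(\ve)\|_{\ell^{1/H}}^p .
\end{equation}
Let $V_N^\circ$ be defined like $V_N$, but with the restriction $1\le n\le N$ replaced by $1\le i\le N$. Apply \eqref{Vb} with $p=1$, the bound $|\varphi(y)|\lesssim|y|^r$ for $r\uparrow\alpha$, and \eqref{sums}. This gives
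\[
\E|V_N-V_N^\circ|\lesssim N^{1+H-\gamma+o(1)}=o(N^{1/\lambda}).
\]
Since $\beta<H<2\beta$, we have $\|(\varphi(a_jx))_j\|_{\ell^{1/H}}\lesssim|x|^{H/\beta}$. The variable $|\ve|^{H/\beta}$ has tail index $\lambda$. So \eqref{Vb} gives $\E|V_N^\circ|^p\lesssim N$ for $1\le p<\lambda$. In particular, $V_N=o_P(N^{H_2})$.

\step{3} We prove (i). Write $N^{-H_2}Q_{[Nt]}=N^{-2/\alpha}\sum_{i<k}f^N_{ik}\ve_i\ve_k$, where
\[
f^N_{ik}=N^{2\beta-1}\sum_{n=1}^{[Nt]}a_{n-i}a_{n-k}\quad(i\ne k),\qquad f^N_{ii}=0 .
\]
These step functions converge almost everywhere to $f_t$. They are bounded by a multiple of
\[
\big(1+|s-s'|^{1-2\beta}\big)(1+|s|)^{-\beta}(1+|s'|)^{-\beta}.
\]
The condition $\kappa<\alpha$ says that $(2\beta-1)\alpha<1$, and also $\alpha\beta>1$. Hence this bound has finite norm $[\![\cdot]\!]$ for $p<\alpha<q$ close to $\alpha$, and $[\![f^N-f_t]\!]\to0$.

Approximate $f_t$ in this norm by symmetric step functions supported on finitely many rectangles away from the diagonal. For these, the quadratic form is a polynomial in increments of the partial sum process, and it converges to the elementary double integral. Lemma \ref{double}(iii) controls the approximation error uniformly in $N$. By Fatou's lemma, it also shows that the elementary integrals converge in $L^p$; their limit is the double integral in $R_t$. The convergence is joint with that in Lemma \ref{first}(iii). So (i) follows from \eqref{SQV}.

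\step{4} We prove (ii). Now $\varphi=F'$, and
\[
V_N^\circ=\sum_{i=1}^N\sum_{d\ne0}D_iv_d(\ve_i)\,\ve_{i-d}.
\]
Put $L=N^{1/\gamma}$, so that $L^\beta=N^{1/\alpha}$ and $L^H=N^{1/\lambda}$. Split $v_d(x)$ at $|x|=\delta_0N^{1/\alpha}$. By \eqref{Vb} with $p\in(\lambda,\alpha)$, the lower part of $V_N^\circ$ has $p$-th moment $O(\delta_0^{pH/\beta-\alpha}L^{pH})$. It is negligible as $\delta_0\to0$.

Fix $\delta_0$. In the upper part, the operators $\E_i$ produce a linear form in the $\ve_k$. Its coefficients are bounded by $\sum_nc_n|a_{n-k}|$, where
\[
c_n=\sum_{i=1}^N\E\big[|\varphi(a_{n-i}\ve)|;\ |\ve|>\delta_0N^{1/\alpha}\big].
\]
Since $\sum_j|\varphi(a_jx)|\lesssim|x|^{1/\beta}$, Young's inequality gives
\[
\|c\|_{\ell^{1/H}}\lesssim N^H\,\E\big[|\ve|^{1/\beta};\ |\ve|>\delta_0N^{1/\alpha}\big]\lesssim LN^{H-1}=o(L^H).
\]
By \eqref{hls} and \eqref{lin}, this linear form is $o_P(L^H)$. At time $t<1/\delta_0$ we are left with
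\begin{equation}\label{big}
L^{-H}\sum_{i\in I_N\cap[1,Nt]}\ \sum_{d\ne0}v_d(\ve_i)\,\ve_{i-d}.
\end{equation}

We may replace $\ve_{i-d}$ by $\ve^*_{i-d}$ in \eqref{big}. Indeed, the two sequences differ at $O_P(1)$ sites, by amounts $O_P(N^{1/\alpha})$. The sites other than $i$ lie at distance of order $N$ from $i$, where $v_d(\ve_i)=O_P(LN^{-\beta})$ by \eqref{k1}. The total change in the double sum is $O_P(LN^{H-1})=o_P(L^H)$.

Now condition on $\Xi_N$, which is independent of $\ve^*$. Suppose $\ve_i/N^{1/\alpha}\to x$. By the last assertion of Lemma \ref{ker}, the $i$-th term of \eqref{big} converges in law to $|x|^{H/\beta}\zeta^{\operatorname{sgn}x}$. Its coefficients are concentrated, in $\ell^\alpha$, within distance $O(L)=o(N)$ of $i$. So different terms are independent in the limit. Thus \eqref{big} converges to the zero mean compound Poisson process with jumps $|x|^{H/\beta}\zeta^{\operatorname{sgn}x}$, where $x$ has intensity $1_{\{|x|>\delta_0\}}\nu(dx)$. Finally,
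\[
\int\P\big(\pm|x|^{H/\beta}\zeta^{\operatorname{sgn}x}>z\big)\,\nu(dx)=\pi_\pm z^{-\lambda},
\]
and $\pi_\pm<\infty$ because $\lambda<\alpha$. Letting $\delta_0\to0$ proves (ii).\qed

\subsection{Proof of Theorem \ref{thm4}}\label{s34}

Here $2\beta-1=1/\alpha$, $H_2=1/\alpha$ and $2\gamma=\alpha+1$. Put $r=2$ if $F''(0)\ne0$ and $r=1$ otherwise, and let $b=(N\ln^rN)^{1/\alpha}$. From the definition of $w_d$,
\begin{equation}\label{wsum}
\sum_{0<|d|\le N}w_d(x)^\alpha\lesssim|x|^\alpha(\ln N)^{r-1}.
\end{equation}

\step{1} We reduce to a stationary double sum. By Lemma \ref{first} and Proposition \ref{red}(ii), with an exponent slightly larger than $\alpha$, we have $S_N=W_N+O_P(N^{1/\alpha})$. We claim that
\begin{equation}\label{Wc}
W_N=\sum_{k=1}^N\sum_{d=1}^ND_kD_{k-d}\Phi_d(\ve_k,\ve_{k-d})+O_P(N^{1/\alpha}).
\end{equation}
For a pair $i<k$, the kernel of the difference is $O(|xy|\sum_n|a_{n-i}a_{n-k}|)$. The sum runs over $1\le n\le N$ if $k\le0$ or $k-i>N$, and over $n>N$ otherwise. Use the Cauchy--Schwarz inequality if $k\le0$ or $k-i\le N$. In the remaining case use the bound $(k-i)^{-\beta}N^{1-\beta}$. In every case the sum is $O(N^{1-2\beta}g(s)g(s'))$ on the corresponding cell, where
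\[
g(s)=(1+|s|)^{-\beta}\big(1+|s|^{1/2-\beta}+|1-s|^{1/2-\beta}\big).
\]
This function is in $L^p$ for all $p$ near $\alpha$. Since $N^{1-2\beta}=N^{1/\alpha}N^{-2/\alpha}$, Lemma \ref{double}(iii) proves \eqref{Wc}.

\step{2} We truncate. By ({\bf A2}), $\ve$ has no atoms. So each pair in \eqref{Wc} can be described by a triple $(d,x,y)$ with $0<|d|\le N$ and $|y|<|x|$. Here $x$ is the innovation of larger modulus, at a site $i$, and $y$ is the one at $i-d$. The kernel is $\Phi_d(x,y)$, each value of $d$ occurs for $N$ pairs of sites, and $i$ takes at most $2N$ values. For a set $A$ of pairs $(d,x)$, put
\[
\mu_N(A)=(\ln N)^{-r}\sum_{0<|d|\le N}\E\big[w_d(\ve)^\alpha;\ (d,\ve)\in A\big].
\]
By \eqref{k1}, Lemma \ref{double}(ii) applies to the kernel restricted to $A$, with $M\lesssim b^\alpha\mu_N(A)$. We shall also use that, for $0\le\theta_1<\theta_2$,
\begin{equation}\label{logm}
\E\big[|\ve|^\alpha;\ N^{\theta_1/\alpha}<\pm\ve\le N^{\theta_2/\alpha}\big]\sim\sigma_\pm(\theta_2-\theta_1)\ln N .
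\end{equation}

The part $|x|>N^{1/\alpha}$ is $o(b)$ in $L^1$. Indeed, by \eqref{wsum} and the first bound in Lemma \ref{double}(ii), its norm is $\lesssim N(\ln N)^{(r-1)/\alpha}\,\E[|\ve|;|\ve|>N^{1/\alpha}]$. Next, \eqref{wsum} and \eqref{logm} give
\[
\mu_N\big(|x|\le N^{1/\alpha}\big)\lesssim1,\qquad\mu_N\big(N^{(1-\delta)/\alpha}<|x|\le N^{1/\alpha}\big)\lesssim\delta+o(1).
\]
By the other three bounds in Lemma \ref{double}(ii), we may therefore replace $\Phi_d/b$ by
\[
G_d(x,y)=b^{-1}\Phi_d(x,y)\,1\big\{|y|<|x|\le N^{(1-\delta)/\alpha},\ \delta b<|\Phi_d(x,y)|\le b/\delta\big\}.
\]
The error vanishes in probability as $N\to\infty$ and then $\delta\to0$.

We apply Lemma \ref{sparse} to the kernels $G_d(x,y)+G_{-d}(y,x)$, $1\le d\le N$, whose two terms have disjoint supports. Since $|\Phi_d(x,y)|\lesssim|xy||d|^{-1/\alpha}$, for fixed $\delta$ we have
\[
\sup_xg_N(x)\lesssim b^{-\alpha}N^{1-\delta}\ln N\to0 .
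\]
Also $N\E g_N(\ve)\lesssim\mu_N(|x|\le N^{1/\alpha})\lesssim1$. Hence $N\E g_N(\ve)^2\to0$. It remains to compute, for $z>0$, the limit of
\begin{equation}\label{tails}
N\sum_{0<|d|\le N}\P\big(|\ve'|<|\ve|\le N^{(1-\delta)/\alpha},\ \pm\Phi_d(\ve,\ve')>zb\big).
\end{equation}

\step{3} We evaluate \eqref{tails}. A set $A$ of pairs $(d,x)$ contributes $O(\mu_N(A))$, and only pairs with $|x|w_d(x)\gtrsim b$ contribute at all. Write $|x|=N^{\theta/\alpha}$ and $|d|=N^\tau$, so that $l=N^{\theta/\gamma}$. For small $\epsilon>0$, let
\[
A_\epsilon=\begin{cases}\{\beta+\epsilon\le\theta\le1-\delta,\ |d|\le l/\epsilon\}&\text{if }r=1,\\
\{\theta\le1-\delta,\ \theta/\gamma+\epsilon\le\tau\le2\theta-1-\epsilon\}&\text{if }r=2.\end{cases}
\]
If $r=1$, contributing pairs have $l\gtrsim b$, so $\theta\ge\beta$ for large $N$. Those outside $A_\epsilon$ have $\mu_N$-measure $O(\epsilon+\epsilon^{\gamma-1})+o(1)$. If $r=2$, contributing pairs have $l+|d|\le N^{2\theta-1}$ for large $N$. Since $w_d(x)^\alpha=|x|^\alpha/(l+|d|)$, those outside $A_\epsilon$ have $\mu_N$-measure $O(\epsilon)+o(1)$.

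Uniformly on $A_\epsilon$ we have
\[
b/w_d(x)\to\infty,\qquad b/w_d(x)=o(|x|),\qquad w_d(x)\asymp|x|(l+|d|)^{1-2\beta}.
\]
For fixed $C$ and $|y|\le Cb/w_d(x)$, inequality \eqref{k2} gives $\Phi_d(x,y)=v_d(x)y+o(b)$. Larger values of $|y|$ have probability $O(C^{-\alpha}w_d(x)^\alpha b^{-\alpha})$. Letting $C\to\infty$, we get, uniformly on $A_\epsilon$,
\begin{equation}\label{cond}
\P\big(|\ve'|<|x|,\ \pm\Phi_d(x,\ve')>zb\big)=(zb)^{-\alpha}\big[\sigma_+v_d(x)_\pm^\alpha+\sigma_-v_d(x)_\mp^\alpha+o(w_d(x)^\alpha)\big].
\end{equation}

If $r=1$, Lemma \ref{ker} gives
\[
\sum_{0<|d|\le l/\epsilon}v_d(x)_\pm^\alpha=|x|^\alpha\Big(\int_{|s|\le1/\epsilon}v^{\operatorname{sgn}x}(s)_\pm^\alpha\,ds+o(1)\Big).
\]
Integrate \eqref{cond} over $x$ using \eqref{logm}, and let $\epsilon\to0$. Then \eqref{tails} tends to $\frac{1-\beta-\delta}{1-\beta}\,\pi_\pm z^{-\alpha}$, with $\pi_\pm$ as in (ii).

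If $r=2$, then $v_d(x)\sim F''(0)\mathrm B(1-\beta,2\beta-1)\,x|d|^{-1/\alpha}$ uniformly on $A_\epsilon$. By \eqref{logm}, the quantity
\[
(\ln N)^{-2}\sum_d|d|^{-1}\,\E\big[|\ve|^\alpha;\ \pm\ve>0,\ (d,\ve)\in A_\epsilon\big]
\]
tends, as $N\to\infty$ and then $\epsilon,\delta\to0$, to
\[
2\sigma_\pm\int_\beta^1\Big(2\theta-1-\frac\theta\gamma\Big)\,d\theta=\sigma_\pm(1-\beta)\Big(1-\frac1\gamma\Big).
\]
In \eqref{cond}, equal signs of $x$ and $\ve'$ carry total weight $\sigma_+^2+\sigma_-^2$, and opposite signs carry weight $2\sigma_+\sigma_-$. This gives the L\'evy measure in (i).

In both cases Lemma \ref{sparse} applies for fixed $\delta$, and letting $\delta\to0$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm5}}

\step{1} We treat nonsingular $K$. The third row of the table is Theorem \ref{thm1}, with $\pi_++\pi_->0$. The first two rows are known for integrable $K$ \cite{KS,LXX,XXY}; here is a proof under ({\bf A1}).

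Let $\beta\le1$, so that $\alpha>1$, and put $L=N^{1/\gamma}$. The terms of $T_N$ with lag $j=n-i\le L$ have total $L^2$ norm $\lesssim N^{1/2}\sum_{j\le L}j^{-\gamma/2}\lesssim L$. In the other terms, replacing $F_0(y)$ by $F'(0)y$ causes an $L^1$ error
\[
\lesssim N\sum_{j>L}\E\big(|a_j\ve|\wedge|a_j\ve|^2\big)\lesssim NL^{1-\gamma}=L .
\]
With Proposition \ref{red}(i), this gives
\[
S_{[Nt]}=F'(0)\sum_i\ve_i\sum_{n=1}^{[Nt]}a_{n-i}1_{\{n-i>L\}}+O_P(L),\qquad L=o(A_N).
\]
If $\beta<1$, the inner sums divided by $N^{1-\beta}$ converge in $L^\alpha$ to $f_{1,t}$. If $\beta=1$, the inner sums divided by $\ln N$ converge in $L^\alpha$ to $(1-1/\alpha)1_{(0,t]}$. This proves the first two rows.

The remaining rows are Theorems \ref{thm2}--\ref{thm4}. We must show that their limits are not constant.

\step{2} We show that $v^+$ or $v^-$ is not identically zero on $(0,\infty)$, and that $\Phi\not\equiv0$. Put $\varphi_\pm(u)=F'(\pm u^{-\beta})-F'(0)$, so that $|\varphi_\pm(u)|\lesssim1\wedge u^{-\beta}$. The strip $\max(0,1-\beta)<\operatorname{Re}z<\min(1,\beta)$ is nonempty, because $\beta>1/2$. In this strip, Fubini's theorem gives
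\[
\int_0^\infty v^\pm(s)s^{z+\beta-2}\,ds=\mathrm B(z+\beta-1,1-z)\int_0^\infty\varphi_\pm(u)u^{z-1}\,du .
\]
The beta factor has no zeros there. If both $v^+$ and $v^-$ vanish on $(0,\infty)$, uniqueness for the Mellin transform gives $\varphi_\pm=0$. Then $F'$ is constant. As $F$ is bounded, it is constant, contrary to assumption.

Differentiation under the integral sign gives
\[
\partial_y\Phi(\pm l^\beta,0)=l^{1-\beta}v^\pm(1/l),\qquad l>0 ,
\]
so $\Phi\not\equiv0$. The functions $\Phi$ and $v^\pm|_{(0,\infty)}$ are continuous, and $\nu$ has full support. This proves nondegeneracy of $Y$ when $\kappa\le2$, and of the limits in Theorems \ref{thm3}(ii) and \ref{thm4}(ii).

\step{3} Let $\kappa>2$, and suppose that $M_0=0$. Define $\widetilde\Phi_d$ like $\Phi_d$, but with $F_{\{j,j+d\}}$ in place of $F$ in the $j$-th term. The Hoeffding component of $M_0$ on $\{-d,0\}$ is $D_0D_{-d}\widetilde\Phi_d(\ve_0,\ve_{-d})$, and it must vanish. Since $\widetilde\Phi_d$ is continuous,
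\[
\widetilde\Phi_d(x,y)-\widetilde\Phi_d(x_0,y)-\widetilde\Phi_d(x,x_0)+\widetilde\Phi_d(x_0,x_0)=0
\]
for all $x,y,x_0$ in the support of $\ve$. Fix $x_0$ in the support, and fix any $x,y\ne0$. By ({\bf A3}), the support contains points $x_d\sim d^\beta x$ and $y_d\sim d^\beta y$. Insert these points, divide by $d$, and let $d\to\infty$. By \eqref{FB}, the limit \eqref{scal} also holds for $\widetilde\Phi_d$. As $\Phi$ vanishes on the axes, we obtain $\Phi(x,y)=0$. This contradicts Step 2, so $\E M_0^2>0$.

\step{4} The limits in Theorems \ref{thm2}(ii) and \ref{thm4}(i) are nondegenerate stable processes. The limit in Theorem \ref{thm2}(iii) has an independent nondegenerate summand. Finally, consider the event that $Z$ has exactly one jump of modulus greater than $1$ in $(0,1)$, of size $x$ at time $s$. Given $s$ and the rest of $Z$, the variable $R_1$ is a quadratic polynomial in $x$, with leading coefficient $f_{2,1}(s)/2\ne0$. Since $x$ has a density, $R_1$ is not almost surely constant.\qed

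\end{document}
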